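\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\begin{document}

\begin{center}
{\LARGE Phaseless inverse scattering in 3-d\\[4pt] at a single frequency}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Let a point source generate a wave governed by the Schr\"{o}dinger equation in $\R^3$ with a compactly supported potential $q$. The phaseless inverse scattering problem is to find $q$ from the modulus of this wave. Klibanov \cite{K} proved uniqueness for nonnegative $C^2$ potentials when the source runs over a convex surface, the receiver runs over a three-dimensional ball around the source, and the wave number runs over an interval. We prove that one wave number is enough, and that neither the smoothness nor the sign of the potential is needed. Moreover, if $q$ is supported inside a smooth closed surface, then the receivers can be confined to this surface. The sources may lie on the same surface or on another one. They act one at a time, no reference scatterer is added, and no wave number is excluded.

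Throughout the paper $k>0$ is fixed. Let $K\subset\R^3$ be a connected compact set whose complement $E=\R^3\setminus K$ is connected. Let $G\supset K$ be a bounded domain and $S=\partial G$. A \emph{surface} is a connected two-dimensional embedded $C^\infty$ submanifold of $\R^3$ without boundary. It may be arbitrarily small. We call it \emph{closed} if it is compact. Potentials are complex valued and satisfy
\begin{equation}\label{q}
q\in L^\infty(\R^3),\qquad \operatorname{supp}q\text{ is compact},\qquad \im q\le 0 .
\end{equation}
The last inequality is the usual condition for the unique solvability of the forward problem. It admits all real potentials and all absorbing ones. The acoustic equation with the refractive index $n$ corresponds to $q=k^2(1-n)$.

\subsection{The first main result}

For a source at the point $y$, let $u(x,y)$ solve the problem
\begin{equation}\label{pde}
\Delta_xu+k^2u-q(x)u=-\delta(x-y),\quad x\in\R^3,
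\end{equation}
\begin{equation}\label{rad}
\partial_{|x|}u-iku=o(1/|x|),\quad |x|\to\infty .
\end{equation}
Under conditions (\ref{q}) the solution exists, is unique and satisfies $u(x,y)=u(y,x)$; see \cite{CK,Ki} for the forward theory. We have
\[
u=u_0+u_s,\qquad u_0(x,y)=\frac{e^{ikr}}{4\pi r},\qquad r=|x-y|,
\]
where $u_s(\cdot,y)\in H^2_{loc}(\R^3)$. The functions corresponding to a potential $q_j$ are denoted by $u_j$ and $u_{s,j}$.

\medskip
\textbf{Inverse Problem 1 (IP1)}. Let $S$ be a closed surface, and let $\Gamma\subset E$ be a surface which is not contained in $G$. Let $q$ satisfy (\ref{q}) and vanish in $E$. Given $|u(x,y)|$ for $x\in S$, $y\in\Gamma$, $x\ne y$, find the phase of $u$ on this set and the potential $q$.

\medskip
\textbf{Theorem 1}. \emph{Let $S$ and $\Gamma$ be as in IP1. Let $q_1,q_2$ satisfy (\ref{q}) and vanish in $E$. Suppose that, for one $k>0$,}
\begin{equation}\label{data}
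|u_1(x,y)|=|u_2(x,y)|,\quad\forall x\in S,\ \forall y\in\Gamma,\ x\ne y .
\end{equation}
\emph{Then $u_1(x,y)=u_2(x,y)$ for the same $x,y$. If $\Gamma$ is closed, in particular if $\Gamma=S$, then $q_1=q_2$.}

\medskip
Thus the phaseless data of IP1 always carry the same information as the data with the phase. For two closed surfaces which both enclose $K$, the condition $\Gamma\not\subset G$ is no restriction, since $S$ and $\Gamma$ can be interchanged.

\medskip
\textbf{Corollary 1}. \emph{If $S$ or $\Gamma$ is real analytic, then it can be replaced in (\ref{data}) with any nonempty relatively open part of it, and the conclusions of Theorem 1 remain valid. In particular, sources and receivers on two arbitrarily small caps of a sphere enclosing $K$ determine $q$. Also, (\ref{data}) implies $q_1=q_2$ if $\Gamma$ is not real analytic, or if $\Gamma$ is a piece of a plane which does not meet $K$.}

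\medskip
\textbf{Corollary 2}. \emph{Let $q_1,q_2$ be as in Theorem 1, let $\Sigma\subset E$ be any surface, and fix one source $y\in\Sigma$. If $|u_1(\cdot,y)|=|u_2(\cdot,y)|$ on $\Sigma\setminus\{y\}$, then $u_1(\cdot,y)=u_2(\cdot,y)$ there.}

\medskip
\textbf{Remark 1}. Let $S$ be real analytic, and let $\gamma\subset S$ be the arc $t_2=\exp(-1/t_1)$, $0<t_1<\varepsilon$, in local analytic coordinates. An analytic function on $S$ which vanishes on $\gamma$ vanishes identically. Hence Corollary 2 and Theorem 1 show that $|u|$ on $S\times\gamma$ determines $q$. These data depend on three variables, as $q$ does.

\medskip
The proof has to overcome two difficulties. First, analyticity in $k$, on which \cite{K} is based, is not available. We use instead that $|u_1|^2-|u_2|^2=a/r+b$ with analytic functions $a,b$. Since $r$ branches at $r=0$, the equality $a/r+b=0$ near such a point forces $a=b=0$. But $r$ does not vanish on $S\times\Gamma$ if the surfaces are disjoint. We therefore move the source along the complexification of $\Gamma$. The maximum principle shows that it reaches complex distance zero from $S$ before the potential obstructs the continuation (Lemma 5).

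Second, the equalities $a=b=0$ leave the possibility $u_1=\overline{u_2}$ on $S\times\Gamma$. The radiation condition does not exclude it directly, because the identity holds only on surfaces. We exclude it by showing that a certain quadratic form would be positive definite on an infinite-dimensional space and nonpositive on a subspace of finite codimension (Lemma 6).

\subsection{Published results}

The multi-frequency theory of \cite{K} was continued by Klibanov and Romanov \cite{KR1,KR2} and, with interference of two sources, by Romanov and Yamamoto \cite{RY}. At a fixed frequency, Novikov \cite{N1} obtained phase recovery formulas and uniqueness theorems. For point sources, the sources and the receivers there fill three-dimensional open sets in which $q=0$. An analog for biharmonic waves is given in \cite{CX}. For an incident plane wave, Novikov \cite{N2} recovered the phase from the intensity on a piece of a plane. Plane wave data on a closed curve in 2-d are considered in \cite{CSU}. For a spherical reference wave, Novikov and Sivkin \cite{NS} recently found approximate formulas which apply when the source and the receivers are far away. Recent reconstruction methods can be found in \cite{SY}.

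The result closest to Theorem 1 is that of Xu, Zhang and Zhang \cite{XZZ}; see also \cite{ZSGL}. They determine a bounded refractive index, or an obstacle, at one frequency from data on two concentric spheres. Their data include the moduli for single sources and the moduli $|u(x,y)+u(x,y_0)|$ for coherent pairs of sources. They also assume that $k^2$ is not a Dirichlet eigenvalue of the shell between the spheres. For media, Theorem 1 removes the pairs of sources, the second sphere and the eigenvalue condition. It also allows any smooth shape, and sources which are separated from the receivers. We are not aware of an earlier fixed frequency uniqueness theorem with single sources and receivers on closed surfaces.

The singularity at the source is used in \cite{XZZ} to fix a constant phase factor, and the alternative $u_1=\overline{u_2}$ appears there too. The complex domain in Lemma 5 comes from the classical theory of cells of harmonicity \cite{Av}. Operator relations between $\re u$ and $\im u$ on a surface were exploited in \cite{AHN}. The last step of Lemma 6 is a monotonicity inequality modulo finite-dimensional spaces, in the spirit of \cite{HPS}.

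Section 2 states two more theorems, for the measurement scheme of \cite{K}. Sections 3, 4 and 5 contain the proofs of Theorems 1, 2 and 3 respectively.

\section{Other problems and results}

In \cite{K} the potential is known near $S$ but need not vanish there. Then $u$ is in general not analytic in $x$ and $y$. One wave number is nevertheless sufficient. In this section no regularity of $S=\partial G$ is assumed, and $\varepsilon>0$ is arbitrary.

\medskip
\textbf{Inverse Problem 2 (IP2)}. Let $q$ satisfy (\ref{q}) and be known in $E$. Find $q$ from $|u(x,y)|$, given for $y\in S$ and $0<|x-y|<\varepsilon$.

\medskip
\textbf{Theorem 2}. \emph{Let $q_1,q_2$ satisfy (\ref{q}) and coincide in $E$. Let $y\in E$. Suppose that, for one $k>0$,}
\begin{equation}\label{data2}
|u_1(x,y)|=|u_2(x,y)|\quad\text{for }0<|x-y|<\varepsilon .
\end{equation}
\emph{Then $u_1(\cdot,y)=u_2(\cdot,y)$ in $E\setminus\{y\}$. If (\ref{data2}) holds for all $y\in S$, then $q_1=q_2$.}

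\medskip
\textbf{Inverse Problem 3 (IP3)}. This is IP2 with $|u_s|$ in place of $|u|$.

\medskip
\textbf{Theorem 3}. \emph{Let $q_1,q_2$ satisfy (\ref{q}), and let $q_1=q_2=q$ in $E$. Let $q$ be real valued and of class $C^2$ near $S$, and let $q\ne0$ at every point of $S$. Suppose that, for one $k>0$,}
\begin{equation}\label{data3}
|u_{s,1}(x,y)|=|u_{s,2}(x,y)|\quad\text{for }y\in S,\ 0<|x-y|<\varepsilon .
\end{equation}
\emph{Then $q_1=q_2$.}

\medskip
Theorems 2 and 3 contain Theorems 1 and 2 of \cite{K}: take as $K$ the closed convex hull of the domain where the potential is unknown.

We leave three questions open. The first is whether the receivers can be confined to $S$ when $q$ is an arbitrary known function near $S$. The second is whether the condition $q\ne0$ on $S$, which is also imposed in \cite{K}, can be removed from Theorem 3. The third is whether the data of IP1 determine $q$ for every non-closed analytic $\Gamma$. By Theorem 1, this is now a question about data with the phase.

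\section{Proof of Theorem 1}

\subsection{Functions $u$ and $w$}

A solution satisfying (\ref{rad}) is called radiating. Such a solution $v$ has the far field pattern $v_\infty$, defined by $v(x)=|x|^{-1}e^{ik|x|}(v_\infty(x/|x|)+o(1))$, and
\[
\im\int_{|x|=R}\overline v\,\partial_{|x|}v\,dS=k\|v_\infty\|^2_{L^2(\mathbb S^2)}\quad\text{for large }R .
\]
By Rellich's lemma, $v_\infty=0$ implies $v=0$ near infinity. We also use strong unique continuation \cite{JK}: if $|\Delta v|\le C|v|$ in a domain and $v\in H^2_{loc}$ vanishes to infinite order at one point, then $v\equiv0$.

The function $\im u(\cdot,y)$ is continuous at $y$, with the value $\im u(y,y):=k/(4\pi)+\im u_s(y,y)$.

\medskip
\textbf{Lemma 1}. \emph{Let $q$ satisfy (\ref{q}). Then $\im u(y,y)>0$ for every $y$. Next, let $S$ be a closed surface, let $\psi\in C^\infty(S)$ be real valued, and put $v=\int_Su(\cdot,y)\psi(y)dS_y$. Then $\im\int_Sv\psi\,dS\ge0$, and equality implies $v=0$ on $S$.}

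\medskip
\textbf{Proof}. Let first $v=u(\cdot,y)$. The Lippmann--Schwinger equation
\begin{equation}\label{LS}
u_s(x,y)=-\int u_0(x,\xi)q(\xi)u(\xi,y)\,d\xi
\end{equation}
gives $\nabla_xu_s=O(|\ln r|)$ as $r\to0$. Apply Green's formula in a large ball from which a shrinking ball around $y$ is removed. We obtain
\[
\im u(y,y)=k\|v_\infty\|^2-\int \im q\,|v|^2dx .
\]
Both terms on the right are nonnegative. If $v_\infty=0$, then $v=0$ in $\R^3\setminus\{y\}$, which is false. For the single layer potential $v$, Green's formula gives the same identity with $\im\int_Sv\psi\,dS$ on the left. In this case $v_\infty=0$ implies $v=0$ outside $\overline G$, and hence on $S$. $\square$

\medskip
In the next two lemmata $q_1,q_2$ satisfy (\ref{q}) and $q_1=q_2=q$ in $E$. We use throughout the notation
\[
w=u_1-u_2,\qquad h=u_{s,1}+u_{s,2},\qquad M=u_1+u_2=2u_0+h .
\]
The function $w$ is symmetric. In each variable it is a radiating solution of
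\begin{equation}\label{hom}
\Delta v+k^2v-qv=0\quad\text{in }E .
\end{equation}

\textbf{Lemma 2}. \emph{Let $O$ be a nonempty bounded open set with $\partial O\subset E$. If $K\subset O$, then every radiating solution of (\ref{hom}) vanishing on $\partial O$ is zero. Otherwise, all solutions of (\ref{hom}) vanishing on $\partial O$ form a finite-dimensional space.}

\medskip
\textbf{Proof}. Solutions of (\ref{hom}) belong to $C^1(E)$. Let $K\subset O$. The function equal to $\overline v$ outside $O$ and to zero in $O$ is locally Lipschitz. Testing (\ref{hom}) with it gives $k\|v_\infty\|^2=\int_{\R^3\setminus O}\im q\,|v|^2dx\le0$. Hence $v=0$ in $E$.

If $K\not\subset O$, then $\overline O\subset E$, since $K$ is connected. The restriction $v|_O\in H_0^1(O)$ lies in the kernel of the Dirichlet problem in $O$, which is finite-dimensional. By unique continuation $v|_O$ determines $v$. $\square$

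\medskip
The next lemma is a small extension of the uniqueness theorem of Sylvester and Uhlmann \cite{SU}, and it is proved by their method.

\medskip
\textbf{Lemma 3}. \emph{If the functions $w(x,\cdot)$, $x\in E$, span a space of finite dimension $n_0$ on $E$, then $q_1=q_2$.}

\medskip
\textbf{Proof}. With $p=q_2-q_1$ we have $w(x,y)=\int p(\xi)u_1(\xi,x)u_2(\xi,y)d\xi$. Take open balls $B\Subset B'$ with $K\subset B$. Every solution $v_j$ of $(\Delta+k^2-q_j)v_j=0$ in $B'$ is an $L^2(B)$ limit of linear combinations of the functions $u_j(\cdot,x)$, $x\notin\overline B$. Indeed, if $f\in L^2(B)$ annihilates these functions, then $\varphi=\int_Bu_j(\cdot,\xi)f(\xi)d\xi$ is an $H^2$ function supported in $\overline B$. Hence $\int fv_j=-\int v_j(\Delta+k^2-q_j)\varphi=0$. Therefore the bilinear form $\int pv_1v_2$ on such solutions has rank at most $n_0$.

For $\zeta\in\C^3$ with $\zeta\cdot\zeta=0$ and $|\zeta|$ large, there are solutions $v_j=e^{i\zeta\cdot x}(1+\rho_j)$ with $\|\rho_j\|_{L^2(B')}=O(1/|\zeta|)$, see \cite{SU} and Chapter 6 of \cite{Ki}. Let $e_1,e_2,e_3$ be any orthonormal basis. For real $t$ put
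\[
\zeta_\pm(t)=te_3\pm\big(i\tau e_1+\sqrt{\tau^2-t^2}\,e_2\big).
\]
Use $\zeta_+(t_m)$ for $v_1$ and $\zeta_-(t_n')$ for $v_2$, where $0\le m,n\le n_0$, and let $\tau\to\infty$. We find that the matrix with the entries $\widehat p((t_m+t_n')e_3)$ is singular, where $\widehat p(\eta)=\int pe^{i\eta\cdot x}dx$. Now take $t_m=t+mT$, $t_n'=-nT$ and let $T\to\infty$. By the Riemann--Lebesgue lemma the matrix tends to $\widehat p(te_3)I$. Hence $\widehat p\equiv0$. $\square$

\subsection{Lemmata 4--6}

In the rest of section 3, $S$ is a closed surface and $q_1=q_2=0$ in $E$. Let $V$ be the operator in $L^2(K)$ with the kernel $u_0$. By (\ref{LS}),
\begin{equation}\label{T}
u_{s,j}(x,y)=\int_Ku_0(\xi,x)\,\big(T_ju_0(\cdot,y)\big)(\xi)\,d\xi,\quad x,y\in E,
\end{equation}
where the operator $T_j=-q_j(I+Vq_j)^{-1}$ is bounded in $L^2(K)$. Hence $w$ and $h$ are real analytic in $E\times E$. Since $\cos kr$ and $r^{-1}\sin kr$ are entire functions of $r^2$, the following functions are also real analytic in $E\times E$, including the diagonal:
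\begin{equation}\label{ab}
\begin{gathered}
P=\im M=\frac{\sin kr}{2\pi r}+\im h,\qquad a=\frac{\cos kr}{2\pi}\re w,\\
b=\re w\,\re h+P\im w,\qquad F=a^2-r^2b^2 .
\end{gathered}
\end{equation}
They are related to the data by
\begin{equation}\label{split}
|u_1|^2-|u_2|^2=\re(w\overline M)=\frac ar+b .
\end{equation}

\textbf{Lemma 4}. \emph{Let $A,B,g$ be convergent power series in several variables with $A^2=gB^2$. Suppose that the lowest order homogeneous term of $g$ is a nonzero linear form or a quadratic form of rank at least two. Then $A=B=0$.}

\medskip
\textbf{Proof}. Otherwise both $A$ and $B$ are nonzero, and the lowest order terms satisfy $A_*^2=g_*B_*^2$. By unique factorization of polynomials over $\C$, $g_*$ is a square. This contradicts the hypothesis. $\square$

\medskip
Below we use standard properties of complex analytic sets, see \cite{Ch}. Any family of holomorphic functions defines an analytic set. Its irreducible components are closed and connected, and the maximum principle and the identity theorem hold on each of them. A compact analytic subset of $\C^n$ is finite. The local dimension is upper semicontinuous, and one equation lowers it by at most one.

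\medskip
\textbf{Lemma 5}. \emph{Let $S$ and $\Gamma$ be real analytic surfaces, $\Gamma\cap\overline G=\varnothing$, and $F=0$ on $S\times\Gamma$. Then $a=b=0$ on $S\times\Gamma$.}

\medskip
\textbf{Proof}. \emph{Step 1: complex sources.} For $z=\alpha+i\beta\in\C^3$ write $z^2=z_1^2+z_2^2+z_3^2$ and
\[
C(z)=\{\xi\in\R^3:(z-\xi)^2=0\}.
\]
This is the circle with the center $\alpha$ and the radius $|\beta|$ in the plane orthogonal to $\beta$. For real $z$ it is the point $z$. It depends continuously on $z$ in the Hausdorff metric. Hence the set $U=\{z:C(z)\cap K=\varnothing\}$ is open.

Let $\widehat E$ be the set of pairs $\widehat z=(z,\rho)$, where $z\in U$ and $\rho$ is a continuous function on $K$ with $\rho(\xi)^2=(z-\xi)^2$. Since $K$ is connected, each $z$ admits at most two such $\rho$. If $z$ is near $z_0\in U$, then $(z-\xi)^2/(z_0-\xi)^2$ is uniformly close to $1$ on $K$. Multiplication by the principal square root of this quotient maps the functions $\rho$ for $z_0$ bijectively onto those for $z$. Thus the projection $\widehat E\to U$ is locally trivial with finite fibers. It is therefore proper, $\widehat E$ is a complex manifold, and $\rho$ depends holomorphically on $\widehat z$ in the uniform norm. We identify $y\in E$ with $(y,|y-\cdot|)\in\widehat E$.

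Replace $u_0$ in (\ref{T}) with $e^{ik\rho}/(4\pi\rho)$. In the complex conjugate of (\ref{T}), replace $\overline{u_0}$ with $e^{-ik\rho}/(4\pi\rho)$. This extends both $u_{s,j}$ and $\overline{u_{s,j}}$ holomorphically to $\widehat E\times\widehat E$. Hence $a,b,F$ extend as well, with $(x-z)^2$ in place of $r^2$.

Fix $y_0\in\Gamma$. The analytic set $\{\widehat z\in\widehat E:F(x,\widehat z)=0,\ \forall x\in S\}$ contains the local complexification of $\Gamma$ at $y_0$. Let $Z$ be an irreducible component of this set which contains that complexification. Then $\dim Z\ge2$.

\emph{Step 2: some circle $C(z)$ with $\widehat z\in Z$ meets $S$.} Assume the opposite. Then each of these circles lies either in $G$ or outside $\overline G$, and both conditions are open. Since $Z$ is connected and contains $y_0$, all of them lie outside $\overline G$. Place the origin in $G$ and put $c=\dist(0,S)$. The least and the greatest distances $d_-,d_+$ from the origin to $C(z)$ satisfy $d_\pm^2=|\alpha|^2+|\beta|^2\pm2|\alpha\times\beta|$. Hence, whenever $C(z)\cap G=\varnothing$,
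\[
|z^2|=d_-d_+\ge c\max(c,|z|).
\]
So for every $t$ the set $\{z:C(z)\cap G=\varnothing,\ |z^2|\le t\}$ is a compact subset of $U$. By properness, $\{\widehat z\in Z:|z^2|\le t\}$ is compact. Thus the modulus of the holomorphic function $1/z^2$ attains its maximum on $Z$, and $z^2$ is constant on $Z$. But then $Z$ is compact, so the coordinates of $z$ are constant on $Z$. This contradicts $\dim Z\ge2$.

\emph{Step 3: branching.} We have found $\widehat z_*\in Z$ and $x_*\in S$ with $(x_*-z_*)^2=0$. Let $x(t)$ be a real analytic parametrization of $S$ with $x(0)=x_*$. Continue it to a small bidisc $D\subset\C^2$ as a map into $\widehat E$, and put $g_z(t)=(x(t)-z)^2$. By the definition of $Z$,
\begin{equation}\label{sq}
a(x(t),\widehat z)^2=g_z(t)\,b(x(t),\widehat z)^2,\quad t\in D,\ \widehat z\in Z .
\end{equation}
Suppose that $\nabla g_{z_*}(0)=0$. Then $x_*-z_*=\lambda\nu$, where $\nu$ is the real unit normal to $S$ at $x_*$, and $\lambda^2=(x_*-z_*)^2=0$. So $z_*=x_*$, and the Hessian of $g_{z_*}$ at $0$ is twice the first fundamental form of $S$. Consequently, in all cases, for $(t,z)$ near $(0,z_*)$ the function $g_z$ has at $t$ either a nonzero gradient or a nondegenerate Hessian.

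Take a complex line through $0$ on which $g_{z_*}\not\equiv0$. By Hurwitz's theorem on this line, $g_z$ has a zero near $0$ for every $z$ near $z_*$. Apply Lemma 4 to (\ref{sq}) at this zero. We obtain $a(x(t),\widehat z)=b(x(t),\widehat z)=0$ for all $t\in D$ and all $\widehat z\in Z$ near $\widehat z_*$. Since $Z$ is irreducible, this holds for all $\widehat z\in Z$. In particular, $a=b=0$ near $(x_*,y_0)$ in $S\times\Gamma$. By analyticity the same is true on the whole of $S\times\Gamma$. $\square$

\medskip
\textbf{Lemma 6}. \emph{The set $N=\{x\in\R^3\setminus G:P(x,y)=0,\ \forall y\in S\}$ contains no surface.}

\medskip
\textbf{Proof}. By Lemma 1, $P(y,y)>0$. Hence the closed set $N$ does not meet $\overline G$. It is the zero set, in the connected open set $\R^3\setminus\overline G$, of the nonzero analytic function $\int_SP(x,y)^2dS_y$. Thus $N$ is a real analytic subset of $\R^3$ of dimension at most two. Suppose that its dimension is two.

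\emph{Step 1: the two-dimensional part of $N$ is bounded.} For $y\in S$, (\ref{LS}) gives $M(x,y)=\int u_0(x,\xi)d\sigma_y(\xi)$, where
\[
d\sigma_y=2\delta_y-\big(q_1(\xi)u_1(\xi,y)+q_2(\xi)u_2(\xi,y)\big)d\xi .
\]
The second term is supported in $K$, and its total variation is bounded uniformly in $y$. Let $\mathbb S^2_\C=\{\theta\in\C^3:\theta^2=1\}$ and $\kappa=(1-2s\,\theta\cdot\xi+s^2|\xi|^2)^{1/2}$. The functions
\[
m_+(y)=\int\kappa^{-1}e^{ik(\kappa-1)/s}d\sigma_y(\xi),\qquad
m_-(y)=\int\kappa^{-1}e^{-ik(\kappa-1)/s}d\overline{\sigma_y}(\xi)
\]
are holomorphic in $(s,\theta)$ in a neighborhood of $\{0\}\times\mathbb S^2_\C$ in $\C\times\mathbb S^2_\C$ which does not depend on $y$. For small $s>0$ and real $\theta$,
\[
M(\theta/s,y)=\frac{s}{4\pi}e^{ik/s}m_+(y),\qquad
\overline{M(\theta/s,y)}=\frac{s}{4\pi}e^{-ik/s}m_-(y).
\]
Hence, if $\theta/s\in N$, then $(s,\theta)$ belongs to the complex analytic set $W$ defined by
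\begin{equation}\label{W}
m_+(y)m_-(y')=m_-(y)m_+(y'),\quad\forall y,y'\in S .
\end{equation}

At $s=0$ we have $\kappa=1$ and $(\kappa-1)/s=-\theta\cdot\xi$. Write $k\im\theta=\tau\omega$, where $\tau\ge0$, $|\omega|=1$. Let the linear function $\omega\cdot\xi$ attain its maximum $l_+$ on $S$ at $y$ and its minimum $l_-$ at $y'$. With $d=\dist(K,S)$ we have $l_-+d\le\omega\cdot\xi\le l_+-d$ on $K$. Hence, for $s=0$ and large $\tau$, uniformly in $\omega$,
\[
|m_+(y)m_-(y')|\ge e^{\tau(l_+-l_-)},\qquad
|m_-(y)m_+(y')|\le Ce^{\tau(l_+-l_--2d)} .
\]
So (\ref{W}) bounds $\im\theta$. It also bounds $\re\theta$, since $|\re\theta|^2=1+|\im\theta|^2$. Thus $W\cap\{s=0\}$ is compact and therefore finite. It follows that $\dim W\le1$ in a neighborhood of the compact set $\{0\}\times\mathbb S^2$. On the other hand, the complexification of a real analytic surface in $N$ lying far from the origin would be a two-dimensional piece of $W$ in this neighborhood. Hence $N$ has dimension at most one outside some ball.

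\emph{Step 2: $N$ contains the boundary of a bounded domain.} A real analytic set has a locally finite triangulation whose open simplices are analytic submanifolds \cite{Lo}. The link of each of its points has an even Euler characteristic \cite{Su}; see also \cite{BH}. If an edge of $N$ belongs to $n$ triangles, then the link of an interior point of this edge has the Euler characteristic $2-n$. So $n$ is even. By Step 1 there are finitely many triangles. Their sum is therefore a nonzero cycle modulo 2, and their union $N_2$ satisfies $H_2(N_2;\mathbb Z_2)\ne0$. By Alexander duality, $\R^3\setminus N_2$ has a bounded component $O$. We have $\partial O\subset N$. Since $\overline G$ is connected, either $\overline G\subset O$ or $\overline G\cap\overline O=\varnothing$.

\emph{Step 3: an infinite-dimensional space of densities.} We work in the real space $L^2(S)$ with the scalar product $(\cdot,\cdot)$. Let $\mathcal R$ and $\mathcal P$ be the compact symmetric operators with the kernels $\re M$ and $P$. The operator $\mathcal R$ is twice the harmonic single layer operator plus an operator which is compact from $H^{-1/2}(S)$ to $H^{1/2}(S)$. The single layer operator is coercive in $H^{-1/2}(S)$. So $\mathcal R$ is positive definite on a subspace of finite codimension.

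Let $\nu$ be the outward normal to $G$. For a function $f$ on $S$, let $v$ be the radiating solution of $\Delta v+k^2v=0$ outside $\overline G$ with $v|_S=f$. Put $\Lambda f=\partial_\nu v$ and $\mathcal Ff=v_\infty$. We recall (see \cite{CK,Ne}) that $\Lambda$ is symmetric with respect to the bilinear pairing on $S$, and that $\mathcal F$ has a smooth kernel and is injective on $L^2(S)$. Write $\Lambda=\Lambda'+i\mathcal Q$ with real symmetric operators $\Lambda',\mathcal Q$. Green's formula gives $\mathcal Q=k\mathcal F^*\mathcal F$. Thus $\mathcal Q$ is nonnegative and injective, and it has a smooth kernel.

The range of $\mathcal Q^{1/2}$ is dense. Hence it contains subspaces of any finite dimension on which $\mathcal R$ is positive definite. Therefore the compact symmetric operator $\mathcal Q^{1/2}\mathcal R\mathcal Q^{1/2}$ has infinitely many distinct positive eigenvalues $\lambda_n$. Applying $\mathcal Q^{1/2}$ to the eigenfunctions, we obtain real functions $\psi_n\ne0$ with
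\begin{equation}\label{eig}
\mathcal Q\mathcal R\psi_n=\lambda_n\psi_n,\quad n=1,2,\dots
\end{equation}
In particular, $\psi_n\in C^\infty(S)$. Let $L$ be the infinite-dimensional space of their finite real linear combinations. By (\ref{eig}), $\mathcal R$ is injective on $L$. By Lemma 1, applied to $q_1$ and $q_2$, we have $(\mathcal P\psi,\psi)\ge0$, and equality implies $\mathcal R\psi=0$. Hence
\begin{equation}\label{pos}
(\mathcal P\psi,\psi)>0,\quad\forall\psi\in L\setminus\{0\}.
\end{equation}

For $\psi\in L$ put $f_\psi=\int_SP(\cdot,y)\psi(y)dS_y$. This is a real solution of the Helmholtz equation in $E$ which vanishes on $\partial O$. By (\ref{pos}) these solutions form an infinite-dimensional space. So Lemma 2 excludes the case $\overline G\cap\overline O=\varnothing$, and we have $\overline G\subset O$.

\emph{Step 4: a quadratic form with contradictory signs.} Outside $G$ the function $f_\psi$ is the imaginary part of the radiating solution with the boundary value $(\mathcal R+i\mathcal P)\psi$. Hence $f_\psi=\mathcal P\psi$ and $\partial_\nu f_\psi=\Lambda'\mathcal P\psi+\mathcal Q\mathcal R\psi$ on $S$. For $\psi,\varphi\in L$ define
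\[
J(\psi,\varphi)=(\mathcal Q\mathcal R\psi,\mathcal P\varphi)=\int_S(\partial_\nu f_\psi-\Lambda'f_\psi)f_\varphi\,dS .
\]
Take an open ball $B\supset\overline O$, and let $\Lambda_B$ be the analog of $\Lambda$ for $\partial B$. On $H^1(B\setminus\overline G)$ consider the symmetric bilinear form
\[
\mathcal A(v,\eta)=\int_{B\setminus G}(\nabla v\cdot\nabla\eta-k^2v\eta)\,dx-\int_{\partial B}(\Lambda_Bv)\eta\,dS .
\]
Let $g_\psi=f_\psi$ in $O\setminus G$ and $g_\psi=0$ in $B\setminus O$. This function is Lipschitz, since $f_\psi$ is smooth and vanishes on $\partial O$. Testing the equation for $f_\psi$ with $g_\varphi$ gives
\begin{equation}\label{gg}
\mathcal A(g_\psi,g_\varphi)=-\int_S(\partial_\nu f_\psi)f_\varphi\,dS .
\end{equation}
Thus $J$ is symmetric. By (\ref{eig}), $J(\psi_n,\psi_m)=\lambda_n(\psi_n,\mathcal P\psi_m)$. Since the $\lambda_n$ are distinct, the symmetry of $J$ and $\mathcal P$ implies $J(\psi_n,\psi_m)=0$ for $n\ne m$. Together with (\ref{pos}), this shows that
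\begin{equation}\label{Jpos}
J(\psi,\psi)>0,\quad\forall\psi\in L\setminus\{0\}.
\end{equation}

Now write $f=f_\psi$, $g=g_\psi$. Let $v$ be the radiating solution outside $\overline G$ with $v=f$ on $S$, and put $\eta=v-g$. For every $\chi\in H^1(B\setminus\overline G)$ we have $\mathcal A(v,\chi)=-\int_S(\Lambda f)\chi\,dS$. Since $\eta=0$ on $S$, this gives $\mathcal A(v,\overline\eta)=0$. Since $g$ is real and vanishes near $\partial B$, we also have $\mathcal A(g,\overline v)=\overline{\mathcal A(v,g)}$. Using (\ref{gg}), we obtain
\[
\re\mathcal A(\eta,\overline\eta)=\mathcal A(g,g)-\re\mathcal A(v,g)=-J(\psi,\psi).
\]
Next, $\re\int_{\partial B}(\Lambda_B\eta)\overline\eta\,dS\le0$, because the moduli of the spherical Hankel functions decrease (see section 2.6 of \cite{Ne}). Hence
\[
-J(\psi,\psi)\ge\int_{B\setminus G}\big(|\nabla\eta|^2-k^2|\eta|^2\big)dx .
\]
The right hand side is nonnegative if $\eta$ is orthogonal to the Neumann eigenfunctions of $-\Delta$ in $B\setminus\overline G$ with eigenvalues less than $k^2$. These are finitely many linear conditions on $\psi$. Some nonzero $\psi\in L$ satisfies them, which contradicts (\ref{Jpos}). $\square$

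\subsection{Proof of Theorem 1}

By (\ref{data}), (\ref{split}) and continuity,
\begin{equation}\label{F0}
F=0\quad\text{on }S\times\Gamma .
\end{equation}
This is the only way in which the data are used.

By a theorem of Malgrange (Proposition 3.11 in Chapter VI of \cite{Ma}), a germ of a $C^\infty$ submanifold which is contained in a real analytic germ of the same dimension is real analytic. Since $E$ is connected, a real analytic function in $E$ which vanishes on a non-analytic surface therefore vanishes identically. Put $X=S$ if $S$ is real analytic, and $X=E$ otherwise. Similarly, put $Y=\Gamma$ if $\Gamma$ is real analytic, and $Y=E$ otherwise. Then $X\times Y$ is a connected real analytic manifold. Applying the preceding observation to each variable in (\ref{F0}), we obtain $F=0$ on $X\times Y$. We claim that
\begin{equation}\label{three}
a=b=0,\qquad \cos kr\not\equiv0,\qquad P\not\equiv0\qquad\text{on }X\times Y .
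\end{equation}

Suppose first that $X$ and $Y$ have a common point $p$. In local coordinates on $X\times Y$ at $(p,p)$, the lowest order term of $r^2$ is the quadratic form $|\xi-\xi'|^2$, $\xi\in T_pX$, $\xi'\in T_pY$. Its rank is at least two. By Lemma 4, $a=b=0$ near $(p,p)$, and hence on $X\times Y$. At $(p,p)$ we have $\cos kr=1$ and, by Lemma 1, $P>0$.

Suppose next that $X\cap Y=\varnothing$. Then $X=S$ and $Y=\Gamma$ are real analytic. The surface $\Gamma$ is connected, misses $S$ and is not contained in $G$. So it lies outside $\overline G$, and Lemma 5 gives $a=b=0$. If $\cos kr\equiv0$, then $r$ is constant on $S\times\Gamma$. In that case $S$ would be a sphere centered at every point of $\Gamma$, which is impossible. Finally, $P\not\equiv0$ by Lemma 6 and the symmetry of $P$. This proves (\ref{three}).

On a connected analytic manifold a product of nonzero analytic functions is nonzero. Hence (\ref{ab}) and (\ref{three}) give first $\re w=0$, then $P\im w=0$, and then $\im w=0$. Thus
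\begin{equation}\label{w0}
w=0\quad\text{on }X\times Y\supset S\times\Gamma,
\end{equation}
which is the first assertion of the theorem.

Lemma 2 with $O=G$ now implies $w=0$ on $E\times Y$. Let $\Gamma$ be closed, and let $O$ be the bounded domain with the boundary $\Gamma$. The radiating solutions $w(x,\cdot)$, $x\in E$, vanish on $\partial O$. By Lemma 2 they span a finite-dimensional space. Lemma 3 gives $q_1=q_2$. $\square$

\medskip
\textbf{Proof of Corollary 1}. The equality $F=0$ extends from an open part of an analytic surface to the whole surface. So the smaller data also imply (\ref{F0}). If $\Gamma$ is not analytic, then $Y=E$ and $w=0$ on $E\times E$. Let $\Gamma$ be a piece of a plane which misses $K$. For each $x\in E$ the function $w(x,\cdot)$ vanishes on this plane. Its odd continuation from the half-space not containing $K$ is a radiating solution of the Helmholtz equation in the whole of $\R^3$, and so it is zero. Again $w=0$ on $E\times E$. In both cases Lemma 3 applies. $\square$

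\medskip
\textbf{Proof of Corollary 2}. Take $Y=\{y\}$. Take $X=\Sigma$ if $\Sigma$ is real analytic, and $X=E$ otherwise. The above proof of (\ref{w0}) in the case of a common point applies without change, with $p=y$. $\square$

\section{Proof of Theorem 2}

Fix the source $y$ and take it as the origin, so that $r=|x|$. We regard $w,h,M$ as functions of $x$. We say that a function $v$ \emph{has a two-term expansion} if, for some $n\ge0$,
\begin{equation}\label{two}
v=p_n+p_{n+1}+o(r^{n+1}),\quad r\to0,\qquad p_n\not\equiv0,
\end{equation}
where $p_l$ is a homogeneous polynomial of degree $l$. The following fact is classical, cf.\ \cite{Be}. It takes the place of analyticity.

\medskip
\textbf{Lemma 7}. \emph{Let $B$ be a ball centered at the origin. If $v\in H^2(B)$, $|\Delta v|\le C|v|$ and $v\not\equiv0$, then $v$ has a two-term expansion.}

\medskip
\textbf{Proof}. The function $v$ is bounded. By strong unique continuation there is a largest integer $n\ge0$ such that $v=O(r^n)$. Let $H(x,\xi)$ be the Taylor polynomial in $x$ of degree $n+1$ of the function $|x-\xi|^{-1}$ at $x=0$. It is harmonic in $x$, and its term of degree $l$ is bounded by $r^l|\xi|^{-l-1}$. Put
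\[
\widetilde v(x)=-\frac1{4\pi}\int_B\big(|x-\xi|^{-1}-H(x,\xi)\big)\Delta v(\xi)\,d\xi .
\]
Since $\Delta v(\xi)=O(|\xi|^n)$, the integral over $|\xi|<2r$ is $O(r^{n+2})$. For $|\xi|>2r$ the integrand is $O(r^{n+2}|\xi|^{-3})$. Hence $\widetilde v=O(r^{n+2}|\ln r|)$. The function $v-\widetilde v$ is harmonic, so $v$ is a polynomial plus $o(r^{n+1})$. By the choice of $n$, the lowest order term of this polynomial has degree $n$. $\square$

\medskip
We turn to the theorem. Suppose that $w$ does not vanish identically near the origin. By (\ref{hom}) and Lemma 7, $w$ has an expansion (\ref{two}). Since $h$ is continuous,
\[
2\pi rM=1+2\pi cr+o(r),\qquad c=\frac{ik}{2\pi}+h(0).
\]
By Lemma 1, $\im c>0$. Condition (\ref{data2}) means that $\re(w\overline M)=0$. Multiply this equality by $2\pi r$ and separate the terms which are homogeneous of degrees $n$ and $n+1$. We obtain
\[
\re p_n=0,\qquad \re p_{n+1}+2\pi r\re(\overline c\,p_n)=0 .
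\]
By Lemma 4 with $g=r^2$, the second equality implies $\re(\overline c\,p_n)=0$. Together with the first one, this gives $\im c\cdot\im p_n=0$. Hence $p_n\equiv0$, a contradiction.

So $w(\cdot,y)$ vanishes near $y$ and, by unique continuation, in $E$. If this holds for all $y\in S$, then for each $x\in E$ the radiating solution $w(x,\cdot)$ vanishes on $S$. Lemma 2 gives $w=0$ on $E\times E$, and Lemma 3 gives $q_1=q_2$. $\square$

\section{Proof of Theorem 3}

Fix $y\in S$ and keep the conventions of section 4. Condition (\ref{data3}) means that near the origin
\begin{equation}\label{sc}
\re w\,\re h=-\im w\,\im h .
\end{equation}
Since $q$ is real there, both $\re w$ and $\im w$ satisfy equation (\ref{hom}) near the origin. By Lemma 7 each of them either vanishes near the origin or has a two-term expansion. Also,
\[
\Delta\re h=(q-k^2)\re h+q\,\frac{\cos kr}{2\pi r},\qquad
\Delta\im h=(q-k^2)\im h+q\,\frac{\sin kr}{2\pi r}.
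\]
Since $\Delta r=2/r$, the function $\re h-q(0)r/(4\pi)$ has a bounded Laplacian. So it is of class $C^1$, and
\begin{equation}\label{reh}
\re h=\ell(x)+\frac{q(0)}{4\pi}\,r+o(r)
\end{equation}
with an affine function $\ell$. Since $q\in C^2$, Schauder's estimates give $\im h\in C^3$. Since $q(0)\ne0$, the functions $\im h$ and $\Delta\im h$ cannot both vanish at the origin. Thus $\im h$ vanishes there to order at most two, and Taylor's formula shows that it has a two-term expansion. A product of functions with two-term expansions has one as well. Hence the right hand side of (\ref{sc}) has a two-term expansion, unless $\im w$ vanishes near the origin.

Suppose that $\re w$ has an expansion (\ref{two}). By (\ref{reh}), the left hand side of (\ref{sc}) is $O(r^n)$ and equals
\[
\text{a polynomial}+\frac{q(0)}{4\pi}\,rp_n+o(r^{n+1}).
\]
The right hand side is then also $O(r^n)$, so it equals a polynomial plus $o(r^{n+1})$. By homogeneity $rp_n$ is a polynomial, which contradicts Lemma 4. Hence $\re w=0$ near the origin. The right hand side of (\ref{sc}) is now zero, and so $\im w=0$ near the origin too.

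Thus $w(\cdot,y)$ vanishes near $y$ for every $y\in S$. The last paragraph of section 4 gives $q_1=q_2$. $\square$

\begin{thebibliography}{99}

\bibitem{AHN} A. Agaltsov, T. Hohage and R. Novikov, The imaginary part of the scattering Green function: monochromatic relations to the real part and uniqueness results for inverse problems, arXiv:1804.03375.

\bibitem{Av} V. Avanissian, \emph{Cellule d'harmonicit\'e et prolongement analytique complexe}, Hermann, Paris, 1985.

\bibitem{Be} L. Bers, Local behavior of solutions of general linear elliptic equations, \emph{Comm. Pure Appl. Math.} 8 (1955), 473--496.

\bibitem{BH} A. Borel and A. Haefliger, La classe d'homologie fondamentale d'un espace analytique, \emph{Bull. Soc. Math. France} 89 (1961), 461--513.

\bibitem{CX} Y. Cheng and X. Xu, Asymptotic formulas for phase recovering from phaseless data of biharmonic waves at a fixed frequency, arXiv:2601.06917.

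\bibitem{Ch} E.M. Chirka, \emph{Complex Analytic Sets}, Kluwer, Dordrecht, 1989.

\bibitem{CSU} Y.T. Chow, F. Santosa and G. Uhlmann, Unique determination of the index of refraction from phase-less near-field data in two dimensions, arXiv:1603.06661.

\bibitem{CK} D. Colton and R. Kress, \emph{Inverse Acoustic and Electromagnetic Scattering Theory}, 3rd ed., Springer, New York, 2013.

\bibitem{HPS} B. Harrach, V. Pohjola and M. Salo, Monotonicity and local uniqueness for the Helmholtz equation, \emph{Anal. PDE} 12 (2019), 1741--1771.

\bibitem{JK} D. Jerison and C.E. Kenig, Unique continuation and absence of positive eigenvalues for Schr\"odinger operators, \emph{Ann. of Math.} 121 (1985), 463--494.

\bibitem{Ki} A. Kirsch, \emph{An Introduction to the Mathematical Theory of Inverse Problems}, 2nd ed., Springer, New York, 2011.

\bibitem{K} M.V. Klibanov, Phaseless inverse scattering problems in 3-d, arXiv preprint, March 2013; journal version: \emph{SIAM J. Appl. Math.} 74 (2014), 392--410.

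\bibitem{KR1} M.V. Klibanov and V.G. Romanov, The first solution of a long standing problem: reconstruction formula for a 3-d phaseless inverse scattering problem for the Schr\"odinger equation, \emph{J. Inverse Ill-Posed Probl.} 23 (2015), 415--428.

\bibitem{KR2} M.V. Klibanov and V.G. Romanov, Uniqueness of a 3-D coefficient inverse scattering problem without the phase information, \emph{Inverse Problems} 33 (2017), 095007.

\bibitem{Lo} S. \L ojasiewicz, Triangulation of semi-analytic sets, \emph{Ann. Scuola Norm. Sup. Pisa} 18 (1964), 449--474.

\bibitem{Ma} B. Malgrange, \emph{Ideals of Differentiable Functions}, Oxford University Press, 1966.

\bibitem{Ne} J.-C. N\'ed\'elec, \emph{Acoustic and Electromagnetic Equations}, Springer, New York, 2001.

\bibitem{N1} R.G. Novikov, Formulas for phase recovering from phaseless scattering data at fixed frequency, \emph{Bull. Sci. Math.} 139 (2015), 923--936.

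\bibitem{N2} R.G. Novikov, A holographic uniqueness theorem, \emph{Proc. Steklov Inst. Math.} 325 (2024), 218--223.

\bibitem{NS} R.G. Novikov and V.N. Sivkin, A two-point phase recovering with spherical wave reference, arXiv:2608.20301.

\bibitem{RY} V.G. Romanov and M. Yamamoto, Phaseless inverse problems with interference waves, arXiv:1801.10062.

\bibitem{SY} J.C. Schotland and S. Yu, Reconstruction methods for inverse scattering problems with phaseless data, arXiv:2605.23784.

\bibitem{Su} D. Sullivan, Combinatorial invariants of analytic spaces, in \emph{Proceedings of Liverpool Singularities Symposium I}, Lecture Notes in Math. 192, Springer, Berlin, 1971, 165--168.

\bibitem{SU} J. Sylvester and G. Uhlmann, A global uniqueness theorem for an inverse boundary value problem, \emph{Ann. of Math.} 125 (1987), 153--169.

\bibitem{XZZ} X. Xu, B. Zhang and H. Zhang, Uniqueness in inverse acoustic and electromagnetic scattering with phaseless near-field data at a fixed frequency, arXiv:1906.05116.

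\bibitem{ZSGL} D. Zhang, F. Sun, Y. Guo and H. Liu, Uniqueness in inverse acoustic scattering with phaseless near-field measurements, arXiv:1905.08242.

\end{thebibliography}

\end{document}
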